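\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\Rset}{\mathbb R}
\newcommand{\esp}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\sfX}{\mathsf X}
\newcommand{\ind}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal $f$-norm rates and converse theorems\\ for the subgeometric drift condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best rate of convergence in $f$-norm that the drift inequality $\mathcal AV\le-\phi\circ V+b\ind_C$ guarantees for a continuous-time Markov process. The rate is obtained by transporting $V$ along the flow of $\dot v=\phi(v)$, and it comes with an explicit constant. In the subexponential regime it is strictly faster than the rate in the theorem of Douc, Fort and Guillin. We then characterize the functions $\phi$ for which the drift inequality is equivalent to the associated moment condition on return times. The equivalence holds for logarithmic rates and fails for polynomial and subexponential ones, which answers a question of Bernou. Where it fails, we identify the tails of return times that do force the drift inequality.
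\end{abstract}

\noindent{\bf Short title:} Optimal rates under a subgeometric drift condition.

\noindent{\bf Keywords:} Subgeometric ergodicity, Foster--Lyapunov criterion, weighted total variation, converse theorem, renewal processes.

\noindent{\bf MSC 2020 subject classifications:} {\em Primary:} 60J25, 37A25. {\em Secondary:} 60J35, 60J60, 60K05.

\section{Introduction}

This paper is about the exact strength of the drift inequality
\begin{equation}\label{eq:gen}
\mathcal AV\le-\phi\circ V+b\ind_C ,
\end{equation}
where $\mathcal A$ is the generator of a Markov process, $C$ is a petite set and $\phi$ is concave and sublinear. We ask which rates of convergence it guarantees, in which norms, and when it is necessary.

For linear $\phi$ the picture is classical. The inequality is then equivalent to an exponential moment of a return time, and it yields exponential convergence in $V$-norm \cite{DMT}. Subgeometric rates were first derived from moment conditions \cite{TT,FR}, and criteria using a single drift inequality were introduced for chains in \cite{JR,DFMS}. The continuous-time theorem is due to Douc, Fort and Guillin \cite[Theorem 3.10]{DFG}.\footnote{Statements of \cite{DFG} are numbered as in the arXiv version of May 2006.} Let $R$ solve $R'=\phi(R)$ with $R(0)=1$. Their theorem gives the rate $r_\ast=\phi\circ R$ in total variation, convergence without a rate in $(\phi\circ V)$-norm, and intermediate statements by Young's inequality.

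Hairer \cite{Hai} gave a coupling proof of the total variation bound, and Ca\~nizo and Mischler \cite{CM} developed a constructive semigroup approach. Computable $f$-norm bounds for chains appear in \cite{DMS,AFV}. They also rest on Young's inequality, and when derived from a drift condition on the original kernel they replace $\phi$ by a fraction of $\phi$. Lower bounds, under additional drift conditions, are established in \cite{BM}.

Our first result is that interpolation by Young's inequality is not optimal. If $\Phi_t$ denotes the flow of $\dot v=\phi(v)$, we prove that
\[
\|P^t(x,\cdot)-P^t(y,\cdot)\|_{\Phi_t\circ V}\le c\,\{V(x)+V(y)\},\qquad
\|P^t(x,\cdot)-\pi\|_{\phi\circ\Phi_t\circ V}\longrightarrow0 .
\]
The constant $c$ is explicit and nothing is lost on $\phi$. For every $\phi$, neither weight can be enlarged. This determines the optimal rate in $f$-norm for every nondecreasing function $f$ of $V$. The function $\Phi_t\circ V$ is a familiar tool for bounding moments of hitting times \cite{DFMS,DFG,Hai}; to our knowledge, it has not been used as the weight of the norm.

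Our second result concerns necessity. Bernou \cite[Theorem 2]{Ber} proved that (\ref{eq:gen}) implies an $R$-moment of a regularized return time, and that this moment is equivalent to a time-dependent Lyapunov condition. In \cite[Remark 3]{Ber} it is asked whether (\ref{eq:gen}) can be recovered from these conditions, possibly with a different $\phi$, and a regeneration model is proposed as a test case. We show that the converse holds for all processes if and only if
\[
\int_1^\infty\frac{dv}{\phi^{-1}(L\phi(v))}<\infty\qquad\text{for some }L\ge1 .
\]
We also give a sharp criterion, in terms of the tail of the return time, for (\ref{eq:gen}) to hold with a prescribed $\phi$.

The examples quantify both results. \textit{(a)} When $R(t)\asymp\exp(\sqrt t)$ and $f=V^\theta$, the exponent $(1-\theta)\sqrt t$ given by \cite{DFG} becomes $\sqrt{1-\theta^2}\,\sqrt t$. \textit{(b)} The same type of gain applies to elliptic diffusions with weak confinement. \textit{(c)} A tail $S$ forces the drift inequality with $\phi(v)=v^{1-1/p}$ when $S^{1/p}$ is integrable, but a finite $p$-th moment is not enough. \textit{(d)} The tail $\exp(-t^\beta)$ forces the drift inequality with $R(t)\asymp\exp(\gamma t^\beta)$ exactly when $\gamma\le\beta^\beta(1-\beta)^{1-\beta}$.

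Section~\ref{sec:def} fixes the notation. The theorems are stated in Section~\ref{sec:main}, illustrated in Section~\ref{sec:ex} and proved in Appendix~\ref{app}.

\section{Definitions}\label{sec:def}

Let $(X_t)_{t\ge0}$ be a time-homogeneous Markov process with c\`adl\`ag paths on a locally compact separable metric space $\sfX$, with transition function $(P^t)_{t\ge0}$. All sets and functions are Borel. For a signed measure $\mu$ and $f\ge0$, put $\|\mu\|_f=\int f\,d|\mu|$ and $\|\mu\|_\TV=\|\mu\|_{\ind}$. A set $C$ is \emph{petite} if $\int P^t(x,\cdot)\,\xi(dt)\ge\nu$ for all $x\in C$, for some probability measure $\xi$ on $[0,\infty)$ and some nonzero measure $\nu$. We write $g\asymp h$ when $g/h$ stays between two positive constants.

Throughout, $\phi:[1,\infty)\to(0,\infty)$ is increasing, concave and differentiable, with $\lim_\infty\phi'=0$ and $\lim_\infty\phi=\infty$. The last requirement only discards the case where $r_\ast$ is bounded and there is no rate to discuss. Set
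\[
H(v)=\int_1^v\frac{ds}{\phi(s)},\qquad R=H^{-1},\qquad r_\ast=\phi\circ R=R',\qquad \Phi_t(v)=R(t+H(v)).
\]
Thus $\Phi_t(1)=R(t)$ and $\phi\circ\Phi_t(v)=r_\ast(t+H(v))$. We write $\Phi_t'$ for the derivative in $v$.

Following \cite{Ber}, we measure returns to a set $C$ by the time
\[
\zeta=\zeta_{C,\kappa}=\inf\Big\{t\ge0:\ \kappa\int_0^t\ind_C(X_s)\,ds>\mathcal E\Big\},
\]
where $\kappa>0$ and $\mathcal E$ is a standard exponential variable independent of the process. The semigroup of the process killed at $\zeta$ is
\[
Q^tg(x)=\esp_x\Big[g(X_t)\exp\Big(-\kappa\int_0^t\ind_C(X_s)\,ds\Big)\Big].
\]
In particular $Q^t\ind(x)=\pr_x(\zeta>t)$, and $\kappa=0$ gives $Q^t=P^t$.

\section{Main results}\label{sec:main}

We use the integrated form of (\ref{eq:gen}), together with a local coupling condition.
\begin{enumerate}
\item[] $\mathbf D(C,V,\phi,b)$: the function $V:\sfX\to[1,\infty)$, the set $C$ and the constant $b\in(0,\infty)$ satisfy, for all $t\ge0$,
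\begin{equation}\label{eq:drift}
P^tV+\int_0^tP^s(\phi\circ V)\,ds\le V+b\int_0^tP^s\ind_C\,ds .
\end{equation}
\item[] $\mathbf O(v_\ast,T,\epsilon)$: $T>0$, $\epsilon\in(0,1]$, and $\|P^T(x,\cdot)-P^T(y,\cdot)\|_\TV\le2(1-\epsilon)$ whenever $V(x)\le v_\ast$ and $V(y)\le v_\ast$.
\end{enumerate}
Besides (\ref{eq:drift}), Theorem 3.10 of \cite{DFG} assumes that the process is strong Markov, that some skeleton chain is irreducible, that $V$ is c\`adl\`ag, and that $C$ is closed and petite with $\sup_CV<\infty$. We call this whole set of assumptions the \emph{standard hypotheses}. Under them each level set of $V$ is petite, and $P^T(x,\cdot)$ dominates a fixed nonzero measure on that set for some $T$; see \cite[Proposition 3.4 and Section A.6]{DFG} and \cite[Proposition 6.1]{MT}. They therefore imply $\mathbf O(v_\ast,T,\epsilon)$ for every $v_\ast$, with suitable $T$ and $\epsilon$.

Section~\ref{sec:erg} contains the ergodic theorem and Section~\ref{sec:opt} its optimality. Section~\ref{sec:conv} treats the converse problem.

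\subsection{$f$-ergodicity along the flow of $\phi$}\label{sec:erg}

\begin{theo}\label{th:main}
Assume $\mathbf D(C,V,\phi,b)$ and $\mathbf O(v_\ast,T,\epsilon)$ with $\phi(v_\ast)\ge20b$. Choose $K>1$ such that
\begin{equation}\label{eq:K}
\frac{\phi(K)}K\le\min\Big\{\phi(1),\ \frac b{v_\ast},\ \frac{\log(1+\epsilon/18)}{2T}\Big\},
\end{equation}
and set $c=2K(1+9bT/\epsilon)$ and $c'=c\,\phi(2)/\phi(1)$.
\begin{enumerate}[(i)]
\item For all $t\ge0$ and $x,y\in\sfX$,
\begin{equation}\label{eq:pair}
\|P^t(x,\cdot)-P^t(y,\cdot)\|_{\Phi_t\circ V}\le c\,\{V(x)+V(y)\}.
\end{equation}
\item For every concave nondecreasing $\Theta:[0,\infty)\to[0,\infty)$ and all probability measures $\mu,\nu$,
\begin{equation}\label{eq:theta}
\|\mu P^t-\nu P^t\|_{\Theta\circ\Phi_t\circ V}\le c\,\{\mu(\Theta\circ V)+\nu(\Theta\circ V)\}.
\end{equation}
\item There is a unique invariant probability measure $\pi$. It satisfies $\pi(\phi\circ V)\le b$ and
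\begin{equation}\label{eq:pi}
\|P^t(x,\cdot)-\pi\|_{\phi\circ\Phi_t\circ V}\le c'\,\{\phi\circ V(x)+b\}.
\end{equation}
Moreover, for every probability measure $\mu$ with $\mu(\phi\circ V)<\infty$,
\begin{equation}\label{eq:lim}
\lim_{t\to\infty}\int\mu(dx)\,\|P^t(x,\cdot)-\pi\|_{\phi\circ\Phi_t\circ V}=0 .
\end{equation}
\end{enumerate}
\end{theo}

Bounds in a fixed norm follow at once. For $\psi:[1,\infty)\to(0,\infty)$, define
\begin{equation}\label{eq:rho}
\rho_\psi(t)=\inf_{v\ge1}\frac{\phi\circ\Phi_t(v)}{\psi(v)}=\inf_{h\ge0}\frac{r_\ast(t+h)}{\psi(R(h))}.
\end{equation}

\begin{coro}\label{co:rate}
Under the assumptions of Theorem~\ref{th:main}, if $\psi/\phi$ is bounded, then $\rho_\psi(t)\,\|P^t(x,\cdot)-\pi\|_{\psi\circ V}$ is at most $c'\{\phi\circ V(x)+b\}$ and tends to zero as $t\to\infty$.
\end{coro}

The pairs $(\Psi_1,\Psi_2)$ used in \cite{DFG} satisfy $\Psi_1(s)\Psi_2(u)\le s+u$, up to a constant. Since
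\begin{equation}\label{eq:young}
r_\ast(t)+\phi(v)\le2\,r_\ast(t+H(v))=2\,\phi\circ\Phi_t(v),
\end{equation}
the pointwise bound and the limit in \cite[Theorem 3.10]{DFG} are contained in (\ref{eq:pi}) and (\ref{eq:lim}), with $\phi\circ V$ in place of $V$ in the dependence on the initial condition. Likewise, $\Phi_t\circ V\ge R(t)$ turns (\ref{eq:pair}) into the total variation bound of \cite[Theorem 4.1]{Hai}. The two sides of (\ref{eq:young}) are comparable when $r_\ast(2t)/r_\ast(t)$ is bounded, as in the polynomial case. For subexponential rates they are far apart, and Section~\ref{sec:sub} computes the gain.

The theorem of \cite{DFG} also contains two estimates integrated over time. Dividing (\ref{eq:pair}) and (\ref{eq:pi}) by $(1+t)^2$ and integrating gives estimates of that type with the improved exponential factor. We do not determine the best weights for the integrated form.

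\subsection{Optimality of the weights}\label{sec:opt}

\begin{theo}\label{th:opt}
Fix $\phi$ and a function $W:[0,\infty)\times[1,\infty)\to[0,\infty)$.
\begin{enumerate}[(i)]
\item There is a process satisfying the standard hypotheses for which (\ref{eq:pair}), with $W(t,V)$ in place of $\Phi_t\circ V$, can hold only if $W(t,v)\le2c\,\Phi_t(v)$ for all $t,v$.
\item Suppose that $W$ is nondecreasing in $v$ and that
\[
\limsup_{t\to\infty}\ \sup_{v\ge1}\frac{W(t,v)}{\phi\circ\Phi_t(v)}=\infty .
\]
Then there is a process satisfying the standard hypotheses such that, for every $x$,
\[
\limsup_{t\to\infty}\|P^t(x,\cdot)-\pi\|_{W(t,V)}=\infty .
\]
\end{enumerate}
\end{theo}

Take $W(t,v)=\rho(t)\psi(v)$ with $\rho>0$ and $\psi$ nondecreasing. Theorems~\ref{th:main} and~\ref{th:opt} then give a complete description of the guaranteed rates: \emph{the standard hypotheses imply $\rho(t)\|P^t(x,\cdot)-\pi\|_{\psi\circ V}\to0$ if and only if $\rho=O(\rho_\psi)$.}

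\subsection{Return times and necessity of the drift inequality (\ref{eq:drift})}\label{sec:conv}

We compare the following two properties of a process.
\begin{enumerate}
\item[] $\mathbf D(\phi)$: $\mathbf D(C,V,\phi,b)$ holds for some $b$, some petite set $C$ and some $V$ bounded on $C$.
\item[] $\mathbf M(\phi)$: for some petite set $C$ and some $\kappa>0$, the function $x\mapsto\esp_x[R(\zeta_{C,\kappa})]$ is finite on $\sfX$ and bounded on $C$.
\end{enumerate}
With $C$ compact, $\mathbf M(\phi)$ is condition (C1) of \cite{Ber}. It is shown there to give the rate $r_\ast$ in total variation for nonexplosive, irreducible, aperiodic Feller processes. Condition (C3) of \cite{Ber} is (\ref{eq:gen}) with $C$ compact and $V$ continuous with precompact level sets, and it implies $\mathbf D(\phi)$ by Fatou's lemma.

A \emph{tail function} is a continuous nonincreasing $S:[0,\infty)\to(0,1]$ with $S(0)=1$ and $\lim_\infty S=0$. The \emph{age process} of $S$ lives on $\{-1\}\cup[0,\infty)$. From $x\ge0$ it moves to the right at unit speed until a time $J$ with $\pr_x(J>t)=S(x+t)/S(x)$, and then jumps to $-1$. It waits there for a standard exponential time and restarts from $0$. This process is strong Markov, and it is Feller because $S$ is continuous. Since $P^t(x,\{-1\})>0$ for all large $t$, it is aperiodic and all its skeletons are irreducible.

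Whether a tail forces the drift inequality is decided by a scalar differential inequality.
\begin{enumerate}
\item[] $\mathbf T(S,\phi)$: there are $t_0\ge0$ and a locally absolutely continuous $w:[t_0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{eq:T}
-w'\ge S\,\phi(1+w/S)\qquad\text{almost everywhere.}
\end{equation}
\end{enumerate}

\begin{theo}\label{th:tail}
Let $S$ be a tail function.
\begin{enumerate}[(i)]
\item Assume $\mathbf T(S,\phi)$. Suppose that, for some $C$ and $\kappa$, and some finite function $N$ bounded on $C$,
\begin{equation}\label{eq:tail}
\pr_x(\zeta_{C,\kappa}>t)\le N(x)S(t),\qquad x\in\sfX,\ t\ge0 .
\end{equation}
Then $\mathbf D(C,V,\phi,b)$ holds for some $b$ and some $V$ with $V/N$ bounded.
\item If $\mathbf T(S,\phi)$ fails, the age process of $S$ does not satisfy $\mathbf D(\phi)$.
\item Let $J_1,J_2$ be independent with tail $S$. If $\sup_t\pr(J_1+J_2>t)/S(t)<\infty$, the age process of $S$ satisfies (\ref{eq:tail}) with $C=\{-1\}$ and $\kappa$ large enough.
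\end{enumerate}
\end{theo}

The assumption in (iii) holds for every subexponential law, in particular for regularly varying tails and for $\exp(-t^\beta)$ with $0<\beta<1$ \cite[Chapter 3]{FKZ}. For such tails, $\mathbf T(S,\phi)$ is necessary and sufficient for (\ref{eq:tail}), with $C$ petite, to imply $\mathbf D(\phi)$.

\begin{theo}\label{th:conv}
Property $\mathbf D(\phi)$ implies $\mathbf M(\phi)$. The reverse implication holds for every process if and only if
\begin{equation}\label{eq:L}
\int_1^\infty\frac{dv}{\phi^{-1}(L\phi(v))}<\infty\qquad\text{for some }L\ge1 .
\end{equation}
When (\ref{eq:L}) fails, some age process satisfies $\mathbf M(\phi)$ with $C=\{-1\}$ but not $\mathbf D(\phi)$.
\end{theo}

The first sentence is due to Bernou in the setting of \cite{Ber}. The last one shows that (C1) does not imply (C3) when (\ref{eq:L}) fails, even if $V$ is only required to be Borel. The drift functions that we construct in the positive direction are Borel. This is all that Theorem~\ref{th:main} requires, and we do not claim that they are continuous. Condition (\ref{eq:L}) resembles Lorentz's criterion for a Lorentz space to be an Orlicz space \cite{Lor}, which we do not use.

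\section{Examples}\label{sec:ex}

For $0<\beta<1$ and $\gamma>0$, let $\phi_{\gamma,\beta}$ be any function as in Section~\ref{sec:def} that equals $\beta\gamma^{1/\beta}v(\log v)^{1-1/\beta}$ for large $v$. Then $H(v)-(\gamma^{-1}\log v)^{1/\beta}$ is eventually constant, so that
\[
R(t)\asymp e^{\gamma t^\beta},\qquad r_\ast(t)\asymp(1+t)^{\beta-1}e^{\gamma t^\beta},\qquad\phi'(R(t))\asymp(1+t)^{\beta-1}.
\]
We write $q=1/(1-\beta)$.

\subsection{Subexponential drift}\label{sec:sub}

\begin{prop}\label{pr:sub}
Let $\phi=\phi_{\gamma,\beta}$. The following hold for $t\ge1$.
\begin{enumerate}[(i)]
\item If $\psi(v)=v^\theta$ with $0<\theta<1$, then $\rho_\psi(t)\asymp t^{\beta-1}\exp\{\gamma(1-\theta^q)^{1/q}\,t^\beta\}$.
\item If $\psi(v)=\phi(v)(1+\log v)^{-\sigma}$ with $\sigma>0$, then $\rho_\psi(t)\asymp t^{q\beta\sigma}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We must minimize $(1+t+h)^{\beta-1}\exp\{\gamma(t+h)^\beta-\gamma\theta h^\beta\}$ over $h\ge0$. The exponent is smallest when $h/(t+h)=\theta^q$, where it equals $\gamma(1-\theta^q)^{1/q}t^\beta$. For $h\le At$ the prefactor is of order $t^{\beta-1}$. For $h>At$ the exponent is at least $\gamma(1-\theta)(t+h)^\beta$, so this range does not contribute when $A$ is large.

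(ii) Here $\rho_\psi(t)\asymp\inf_h(1+h)^{\beta\sigma}\exp\int_h^{h+t}\phi'(R(s))\,ds$. The choice $h=t^q$ gives the upper bound. For $h\le t$ the integral is at least of order $t^\beta$. For $h\ge t$ it is of order $th^{\beta-1}$, so its exponential is at least a constant times $(th^{\beta-1})^{q\beta\sigma}=t^{q\beta\sigma}h^{-\beta\sigma}$.
\end{proof}

To compare with \cite{DFG}, suppose that $\psi\le\Psi_2\circ\phi$ and $\Psi_1(s)\Psi_2(u)\le s+u$. Taking $s=u=r_\ast(t)$ gives $\Psi_1(r_\ast(t))\le2r_\ast(t)/\psi(R(t))$. No Young pair can therefore do better than
\[
t^{\beta-1}\exp\{\gamma(1-\theta)t^\beta\}\quad\text{in case (i)},\qquad t^{\beta\sigma}\quad\text{in case (ii)}.
\]
Both are strictly slower than $\rho_\psi$, because $q>1$. As $\beta\uparrow1$ the factor $(1-\theta^q)^{1/q}$ tends to $1$, in agreement with the geometric theory, where strengthening the norm up to $V$ costs nothing.

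\subsection{Elliptic diffusions with weak confinement}

Let $dX_t=B(X_t)\,dt+\Sigma(X_t)\,dZ_t$ on $\Rset^n$, where $Z$ is a Brownian motion, $B$ and $\Sigma$ are locally Lipschitz, and $\Sigma$ is bounded and everywhere invertible. Assume that $\langle B(x),x\rangle\le-a|x|^{1-p}$ for large $|x|$, with $a>0$ and $0<p<1$. Set $\lambda_+=\sup_{x\ne0}|\Sigma(x)'x|^2/|x|^2$ and
\[
\beta=\frac{1-p}{1+p},\qquad\gamma(\iota)=\iota\,\big[(1+p)\{a-\tfrac12\lambda_+(1-p)\iota\}\big]^\beta,\qquad0<\iota<\frac{2a}{\lambda_+(1-p)} .
\]
By \cite[Propositions 4.1 and 4.2, Theorem 3.11]{DFG}, the standard hypotheses hold with $V(x)=\exp(\iota|x|^{1-p})$ for large $|x|$ and $\phi=\phi_{\gamma,\beta}$, for any $\gamma<\gamma(\iota)$. For $f(x)=\exp(\eta|x|^{1-p})$ with $0<\eta<\iota$, Corollary~\ref{co:rate} and Proposition~\ref{pr:sub} give
\[
\limsup_{t\to\infty}t^{-\beta}\log\|P^t(x,\cdot)-\pi\|_f\le-\gamma(\iota)\{1-(\eta/\iota)^q\}^{1/q}.
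\]
Interpolation gives only $-\gamma(\iota)(1-\eta/\iota)$. The optimality in Theorem~\ref{th:opt} is over all processes, so we make no claim that the new exponent is exact for diffusions.

\subsection{Tails that force a drift inequality}

Condition (\ref{eq:L}) holds if, for large $v$, $\phi(v)=(\log v)^\alpha$ with $\alpha>0$ or $\phi(v)=\exp\{(\log v)^\alpha\}$ with $0<\alpha<1$. Indeed $\phi^{-1}(e\phi(v))$ is then eventually at least $v^{e^{1/\alpha}}$ or $v\exp\{(\log v)^{1-\alpha}\}$, respectively. It fails whenever $\phi(v)/v^\alpha$ is eventually nondecreasing for some $\alpha>0$, because then $\phi^{-1}(L\phi(v))\le L^{1/\alpha}v$ for large $v$. This covers the polynomial and subexponential cases, where the loss in the converse can be computed exactly.

\begin{prop}\label{pr:tails}
\begin{enumerate}[(i)]
\item Let $\phi(v)=av^{1-1/p}$ with $a>0$ and $p>1$. Then $\mathbf T(S,\phi)$ holds if and only if $\int_0^\infty S^{1/p}\,dt<\infty$.
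\item Let $S(t)=\exp(-t^\beta)$. Then $\mathbf T(S,\phi_{\gamma,\beta})$ holds if and only if $\gamma\le\beta^\beta(1-\beta)^{1-\beta}$.
\end{enumerate}
\end{prop}

\begin{proof}
A nonnegative solution of (\ref{eq:T}) satisfies $w(t)\ge\phi(1)\int_t^\infty S>0$.

(i) Inequality (\ref{eq:T}) implies $-(w^{1/p})'\ge(a/p)S^{1/p}$, which gives necessity. For sufficiency, apply Lemma~\ref{le:T} with $u=1/S$. In its notation, $\lambda_u\le aS^{1/p}$ is integrable and $\alpha_uS\le aS^{1/p}$.

(ii) If $\gamma\le\beta^\beta(1-\beta)^{1-\beta}$, then $w_0=\exp(-\beta t^\beta)$ satisfies $-w_0'\ge S\phi(w_0/S)$ for large $t$. By Lemma~\ref{le:flow}(iii), a large multiple of $w_0$ solves (\ref{eq:T}).

Conversely, let $w$ solve (\ref{eq:T}) and put $z=-\log w$. Then $z$ increases and $t^\beta-z=\log(w/S)\to\infty$, so $\theta=\liminf z(t)/t^\beta$ belongs to $[0,1]$. For $\eta>0$ and almost every large $t$,
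\[
z'\ge\beta\gamma^{1/\beta}(t^\beta-z)^{1-1/\beta}\ge\beta\gamma^{1/\beta}(1-\theta+\eta)^{1-1/\beta}t^{\beta-1}.
\]
Integration gives $\gamma\le\theta^\beta(1-\theta+\eta)^{1-\beta}$. Let $\eta\downarrow0$ and maximize over $\theta$.
\end{proof}

For example, take $S(t)=(1+t)^{-p}\{\log(e+t)\}^{-p}$ and $\phi(v)=v^{1-1/p}$. By Lemma~\ref{le:age}, the age process satisfies $\mathbf M(\phi)$ but not $\mathbf D(\phi)$. Similarly, the age process of $\exp(-\sqrt t)$ satisfies $\mathbf M(\phi_{\gamma,1/2})$ for every $\gamma<1$, but $\mathbf D(\phi_{\gamma,1/2})$ only for $\gamma\le1/2$.

\appendix
\section{Proofs}\label{app}

\subsection{Preliminary lemmas}

\begin{lem}\label{le:flow}
\begin{enumerate}[(i)]
\item We have $\Phi_{s+t}=\Phi_s\circ\Phi_t$ and $\partial_t\Phi_t(v)=\phi(\Phi_t(v))=\phi(v)\Phi_t'(v)$. Each $\Phi_t$ is concave, with $1\le\Phi_t'\le r_\ast(t)/\phi(1)$ and $\lim_{v\to\infty}\Phi_t(v)/v=1$.
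\item Let $K>1$ and $\ell=\phi(K)/K\le\phi(1)$. On $[K,\infty)$, the functions $\phi(v)/v$ and $\Phi_t(v)/v$ are nonincreasing, $\Phi_t$ is subadditive, and $\Phi_t'\le e^{\ell t}$.
\item Given $B\ge0$, every large enough $A$ satisfies $A\phi(v)\ge\phi(1+A(v+B))$ for all $v\ge1$.
\item There is $K_0\ge1$ such that $R(s+t)\le K_0R(s)R(t)$ and $R(t)\le e^{K_0\phi(1)t}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The identities follow from the definition of $\Phi_t$. They give
\[
\Phi_t'(v)=\exp\int_0^t\phi'(\Phi_s(v))\,ds,
\]
which decreases from $r_\ast(t)/\phi(1)$ to $1$ as $v$ runs through $[1,\infty)$.

(ii) For $v\ge K$, concavity gives $\phi'(v)\le\{\phi(K)-\phi(1)\}/(K-1)\le\ell$. Hence $\Phi_t'(v)\le e^{\ell t}$, and $\phi(v)-v\phi'(v)\ge\phi(1)-\phi'(v)\ge0$. So $\phi(v)/v$ is nonincreasing, and $v\Phi_t'(v)=v\phi(\Phi_t(v))/\phi(v)\le\Phi_t(v)$. Thus $\Phi_t(v)/v$ is nonincreasing, which implies subadditivity.

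(iii) For $A\ge1$, the difference of the two sides is nondecreasing in $v$. At $v=1$ it is nonnegative for large $A$, since $\phi(v)/v\to0$.

(iv) Take $K_0=\sup_v\phi(v)/\{v\phi(1)\}$. Then $R'\le K_0\phi(1)R$. By (i), $R(s+t)=\Phi_t(R(s))\le R(t)+\{R(s)-1\}r_\ast(t)/\phi(1)\le K_0R(s)R(t)$.
\end{proof}

The next lemma is a version of the concave chain rule used in \cite{DFG,Hai}. It needs no regularity of $V$.

\begin{lem}\label{le:chain}
Assume $\mathbf D(C,V,\phi,b)$, put $k=b\ind_C-\phi\circ V$, and let $\kappa\ge0$. Let $g:[0,t]\times[1,\infty)\to[0,\infty)$ be $C^1$, concave and nondecreasing in $v$, with $|\partial_sg(s,v)|/v$ bounded. Then
\[
Q^t[g(t,V)]\le g(0,V)+\int_0^tQ^s\big[\partial_sg(s,V)+\partial_vg(s,V)\,k\big]\,ds .
\]
\end{lem}

\begin{proof}
Fix $x$. Write $Y_s=V(X_s)$, $Z_s=\exp(-\kappa\int_0^s\ind_C(X_u)\,du)$ and $G(s)=\esp_x[Z_sg(s,Y_s)]$. The functions $\partial_vg$, $g/v$ and $|k|/V$ are bounded, and $\esp_xY_s\le V(x)+bs$. All the expectations below are therefore finite. For $0\le s<s+h\le t$, concavity gives
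\[
Z_{s+h}\,g(s+h,Y_{s+h})\le Z_s\big\{g(s+h,Y_s)+\partial_vg(s+h,Y_s)(Y_{s+h}-Y_s)\big\}.
\]
By the Markov property and (\ref{eq:drift}),
\[
G(s+h)-G(s)\le\esp_x\Big[Z_s\int_s^{s+h}\big\{\partial_sg(u,Y_s)+\partial_vg(s+h,Y_s)\,k(X_u)\big\}\,du\Big].
\]
In particular $G(s+h)-G(s)\le Bh$ for a constant $B$. Integrate the last display over $s\in[0,t-h]$ and divide by $h$. The left side becomes $h^{-1}\int_{t-h}^tG-h^{-1}\int_0^hG$, which is at least $G(t)-G(0)-2Bh$.

On the right side, the averages $h^{-1}\int_s^{s+h}k(X_u)\,du$ converge to $k(X_s)$ in $L^1(ds\otimes\pr_x)$ as $h\downarrow0$, by continuity of translations in $L^1$. The derivatives of $g$ are continuous, so dominated convergence gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Adding a large constant to the weight is an idea of Hairer and Mattingly \cite{HM}, and an alternative between coupling and dissipation is used in \cite{CM}. To avoid any loss on $\phi$ we also multiply $V$ by $K$, which leaves a surplus $\chi$ in the drift. Put
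\[
\ell=\frac{\phi(K)}K,\qquad m=2T,\qquad a=\frac{9bT}\epsilon,\qquad U=K(a+V),\qquad\chi(v)=\phi(v)-\frac{\phi(Kv)}K .
\]
The function $\chi$ is nondecreasing, since $\chi'(v)=\phi'(v)-\phi'(Kv)$. By (\ref{eq:K}) and Lemma~\ref{le:flow}(ii),
\[
\chi(1)\ge0,\qquad\chi(v_\ast)\ge20b-\ell v_\ast\ge18b,\qquad1\le\Phi_s'(v)\le1+\epsilon/18\quad(s\le m,\ v\ge K).
\]

\emph{Step 1: drift along the flow.} For $g(s,v)=\Phi_s(Kv)$ and $s\le m$,
\[
\partial_sg+\{b-\phi(v)\}\,\partial_vg=K\Phi_s'(Kv)\{b-\chi(v)\}\le K\{2b-\chi(v)\}.
\]
Lemma~\ref{le:chain} with $\kappa=0$ yields
\begin{equation}\label{eq:step1}
P^t[\Phi_t(KV)]\le K\Big\{V+2bt-\int_0^tP^s(\chi\circ V)\,ds\Big\},\qquad t\le m .
\end{equation}

\emph{Step 2: one block of length $m$.} Let $\Delta=P^m(x,\cdot)-P^m(y,\cdot)$ and $d(x,y)=U(x)+U(y)$. We claim that
\begin{equation}\label{eq:step2}
\|\Delta\|_{\Phi_m\circ U}\le d(x,y).
\end{equation}
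We have $\Phi_m(U)\le\Phi_m(KV)+Ka(1+\epsilon/18)$ and $a\epsilon\|\Delta\|_\TV/18\le bT$. Hence, by (\ref{eq:step1}),
\[
K^{-1}\|\Delta\|_{\Phi_m\circ U}\le V(x)+V(y)+a\|\Delta\|_\TV+9bT-I,
\]
where $I=\int_0^T\{P^s(\chi\circ V)(x)+P^s(\chi\circ V)(y)\}\,ds\ge0$. It suffices to show that $a\|\Delta\|_\TV+9bT-I\le2a$.

Suppose first that, for some $s\le T$, both $P^s(x,\cdot)$ and $P^s(y,\cdot)$ give mass at least $1/2$ to $\{V\le v_\ast\}$. Each of them then dominates one half of a probability measure carried by that set. Condition $\mathbf O$ gives
\[
\|\Delta\|_\TV\le\|P^{s+T}(x,\cdot)-P^{s+T}(y,\cdot)\|_\TV\le1+(1-\epsilon),
\]
and $a(2-\epsilon)+9bT=2a$. Otherwise, for each $s\le T$, one of the two laws gives mass at least $1/2$ to $\{V>v_\ast\}$. Then $I\ge T\chi(v_\ast)/2\ge9bT$. This proves (\ref{eq:step2}) in both cases.

\emph{Step 3: iteration.} Let $\mathcal L_s$ be the set of functions $g$ such that $|g(x)-g(y)|\le2\Phi_s(d(x,y))$ for all $x,y$. Such functions are bounded by a multiple of $V$. We show that $P^m$ maps $\mathcal L_{s+m}$ into $\mathcal L_s$.

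Fix $x,y$ with $\Delta\ne0$ and let $\Gamma=\Delta^+\otimes\Delta^-/\Delta^+(\sfX)$. This measure has marginals $\Delta^+$ and $\Delta^-$, and mass at most $1$. By subadditivity and (\ref{eq:step2}), $\int\Phi_m\circ d\;d\Gamma\le d(x,y)$. Let $z\mapsto\alpha_0+\alpha_1z$ be the tangent to $\Phi_s$ at the point $d(x,y)\ge K$. Both coefficients are nonnegative by Lemma~\ref{le:flow}(ii). For $g\in\mathcal L_{s+m}$,
\[
|\Delta(g)|\le2\int\Phi_s\circ\Phi_m\circ d\;d\Gamma\le2\{\alpha_0+\alpha_1d(x,y)\}=2\Phi_s(d(x,y)),
\]
as required.

Now write $t=nm+u$ with $0\le u<m$, and let $|g|\le\Phi_t\circ V$. By Jensen's inequality, (\ref{eq:step1}) and $2bu\le a$,
\[
|P^ug|\le\Phi_{nm}\big(P^u[\Phi_u(KV)]\big)\le\Phi_{nm}(U).
\]
So $P^ug\in\mathcal L_{nm}$, and therefore $P^tg\in\mathcal L_0$. Since $2d(x,y)\le2K(1+a)\{V(x)+V(y)\}$, this proves (i).

\emph{Step 4: proof of (ii).} Let $v\mapsto\alpha_0+\alpha_1v$ be a supporting line of $\Theta$ at $z=V(x)+V(y)$. Its coefficients are nonnegative. By (i) and $c\ge2$,
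\[
\|P^t(x,\cdot)-P^t(y,\cdot)\|_{\Theta\circ\Phi_t\circ V}\le2\alpha_0+c\,\alpha_1z\le c\,\Theta(z)\le c\,\{\Theta(V(x))+\Theta(V(y))\}.
\]
Integrate with respect to $\mu(dx)\,\nu(dy)$.

\emph{Step 5: proof of (iii).} Take $\Theta(v)=\phi(1+v)$. On $[1,\infty)$ we have $\phi\le\Theta\le\phi\,\phi(2)/\phi(1)$. Fix $x$ and put $\mu_n=n^{-1}\int_0^nP^s(x,\cdot)\,ds$ for $n\ge1$. By (\ref{eq:drift}), $\mu_n(\phi\circ V)\le b+V(x)/n$. Since $\|\mu_nP^t-\mu_n\|_\TV\le2t/n$, part (ii) gives
\[
\|P^t(x,\cdot)-\mu_n\|_\TV\le\frac{c'\{\phi(V(x))+b+V(x)\}}{r_\ast(t)}+\frac{2t}n .
\]
As $r_\ast\to\infty$, the sequence $(\mu_n)$ is Cauchy in total variation. Its limit $\pi$ is invariant, satisfies $\pi(\phi\circ V)\le b$, and is also the limit of $P^t(x,\cdot)$. By (i), $\pi$ does not depend on $x$, so it is the only invariant probability measure. Inequality (\ref{eq:pi}) is (ii) for the measures $\delta_x$ and $\pi$.

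Finally, let $\Theta_\eta(v)=\min\{\Theta(v),\eta v\}$ for $\eta>0$. For large $t$ we have $\Theta_\eta=\Theta$ on $[R(t),\infty)$, which contains the range of $\Phi_t$. By (ii), the upper limit of the integral in (\ref{eq:lim}) is at most $c\,(\mu+\pi)(\Theta_\eta\circ V)$. This tends to zero with $\eta$, by dominated convergence. \qed

\subsection{Proof of Theorem~\ref{th:opt}}

Let $F$ be a probability measure on $(0,\infty)$ with $\int R\,dF<\infty$. Consider the process on $[0,\infty)$ that decreases at unit speed, waits at $0$ for a standard exponential time, and then jumps to a point with law $F$. It is strong Markov, and its skeletons are irreducible because $P^t(x,\{0\})>0$ for $t\ge x$. For $V=R$ we have $\mathcal AV=-\phi\circ V$ on $(0,\infty)$ and $\mathcal AV(0)=\int(R-1)\,dF$. The standard hypotheses thus hold with $C=\{0\}$ and $b=\phi(1)+\int(R-1)\,dF$. The invariant law is
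\[
\pi(dy)=p\,\delta_0(dy)+p\,F((y,\infty))\,dy,\qquad p^{-1}=1+\int y\,F(dy).
\]

(i) For $0\le h<h'$, the starting points $t+h$ and $t+h'$ lead at time $t$ to $\delta_h$ and $\delta_{h'}$. The assumed bound gives $W(t,R(h))\le c\{R(t+h)+R(t+h')\}$. Let $h'\downarrow h$.

(ii) Put $y_0=0$ and define $t_k,h_k,y_k$ recursively. By assumption we can choose $t_k\ge k$ and $h_k\ge0$ such that
\[
W(t_k,R(h_k))\ge4^kr_\ast(t_k+h_k).
\]
By Lemma~\ref{le:flow}(ii) and $\phi(v)/v\to0$, we can take $t_k$ so large that $R/r_\ast$ is nondecreasing and larger than $y_{k-1}$ on $[t_k,\infty)$. Set
\[
s_k=t_k+h_k,\qquad\ell_k=R(s_k)/r_\ast(s_k),\qquad y_k=s_k+2\ell_k .
\]
Since $(\log R)'\le1/\ell_k$ on $[s_k,\infty)$, we have $R(y_k)\le e^2R(s_k)$. Let
\[
F=A\sum_{k\ge1}\frac{2^{-k}}{R(y_k)}\,\delta_{y_k},
\]
where $A$ is the normalizing constant. Then $\int R\,dF=A<\infty$.

For $t\ge x$, the law $P^t(x,\cdot)$ is carried by $\{0\}\cup\bigcup_j[y_j-t,y_j]$. The interval $I_k=(h_k+\ell_k,\,h_k+2\ell_k)$ lies above $y_{k-1}$ and below $y_k-t_k$. Hence $P^{t_k}(x,I_k)=0$ once $t_k\ge x$. On the other hand,
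\[
\pi(I_k)\ge\frac{pA\,2^{-k}\ell_k}{R(y_k)}\ge\frac{pA\,e^{-2}\,2^{-k}}{r_\ast(s_k)} .
\]
Since $W(t_k,V)\ge4^kr_\ast(s_k)$ on $I_k$, we obtain $\|P^{t_k}(x,\cdot)-\pi\|_{W(t_k,V)}\ge pAe^{-2}\,2^k$. \qed

\subsection{Proof of Theorem~\ref{th:tail}}

We bound $\phi$ by a tangent that moves with time. The same linearization is classical for backward equations with a concave driver \cite{EPQ}. For a measurable $u:[0,\infty)\to[1,\infty)$, set
\[
\lambda_u=\phi'(u),\qquad\alpha_u=\phi(u)-\phi'(u)(u-1),\qquad M_u(t)=\exp\int_0^t\lambda_u,\qquad r_u=M_u\alpha_u .
\]
Then $\phi(1)\le\alpha_u\le\phi(u)$, and
\begin{equation}\label{eq:tan}
\phi(1+z)\le\alpha_u(t)+\lambda_u(t)\,z\qquad(z\ge0),
\end{equation}
with equality at $z=u(t)-1$.

\begin{lem}\label{le:T}
Condition $\mathbf T(S,\phi)$ holds if and only if $\int_0^\infty r_uS\,dt<\infty$ for some $u$.
\end{lem}

\begin{proof}
If the integral is finite, then $w(t)=M_u(t)^{-1}\int_t^\infty r_uS$ satisfies $-w'=\alpha_uS+\lambda_uw$. This implies (\ref{eq:T}) by (\ref{eq:tan}). Conversely, given $w$, take $u=1+w/S$ on $[t_0,\infty)$ and $u=1$ before $t_0$. Then (\ref{eq:T}) reads $-(M_uw)'\ge r_uS$, so $\int_{t_0}^\infty r_uS\le M_u(t_0)w(t_0)$.
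\end{proof}

\begin{lem}\label{le:build}
Suppose that $N_u(x)=\esp_x\int_0^{\zeta_{C,\kappa}}r_u(t)\,dt$ is finite on $\sfX$ and bounded on $C$. Then $\mathbf D(C,V,\phi,b)$ holds with some $V\le1+N_u$ and $b=\kappa\sup_CN_u$.
\end{lem}

\begin{proof}
Define $V_0=1$ and $V_{n+1}=1+\int_0^\infty Q^t(\phi\circ V_n)\,dt$. This sequence increases, and we first bound it. Put
\[
\omega_s=M_u(s)^{-1}\int_0^\infty r_u(s+t)\,Q^t\ind\,dt .
\]
Since $(1/M_u)'=-\lambda_u/M_u$, the semigroup property and Tonelli's theorem give
\begin{align*}
\int_0^\infty Q^t\big[\alpha_u(s+t)+\lambda_u(s+t)\,\omega_{s+t}\big]\,dt
&=\int_0^\infty r_u(s+t)\Big\{\frac1{M_u(s+t)}+\int_s^{s+t}\frac{\lambda_u}{M_u}\Big\}\,Q^t\ind\,dt\\
&=\omega_s .
\end{align*}
By (\ref{eq:tan}) and induction, $V_n\le1+\omega_s$ for all $n$ and all $s\ge0$. Hence $V=\lim V_n\le1+\omega_0=1+N_u$. By monotone convergence, $V-1=\int_0^\infty Q^t(\phi\circ V)\,dt$, and so
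\[
Q^t(V-1)+\int_0^tQ^s(\phi\circ V)\,ds=V-1,\qquad t\ge0 .
\]
For $g\ge0$ we have Duhamel's formula $P^tg=Q^tg+\kappa\int_0^tP^s(\ind_CQ^{t-s}g)\,ds$. Applying it to $V-1$ and to $\phi\circ V$, and using the previous identity at times $t$ and $t-s$, we get
\[
P^tV+\int_0^tP^s(\phi\circ V)\,ds=V+\kappa\int_0^tP^s\big(\ind_C(V-1)\big)\,ds .
\]
This implies (\ref{eq:drift}).
\end{proof}

Part (i) of the theorem follows from these two lemmas, because (\ref{eq:tail}) gives $N_u\le N\int r_uS$ and $N\ge1$. Parts (ii) and (iii) are contained in the next lemma.

\begin{lem}\label{le:age}
Consider the age process of $S$.
\begin{enumerate}[(i)]
\item If it satisfies $\mathbf D(\phi)$, then $\mathbf T(S,\phi)$ holds.
\item If $\int_0^\infty r_\ast S\,dt<\infty$, it satisfies $\mathbf M(\phi)$ with $C=\{-1\}$.
\item If $\pr(J_1+J_2>t)\le K_1S(t)$ for all $t$, it satisfies (\ref{eq:tail}) with $C=\{-1\}$ and $\kappa$ large.
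\end{enumerate}
\end{lem}

\begin{proof}
(i) Apply (\ref{eq:drift}) at $x\ge0$ with $t=1$. On the left, keep only the contribution of the path before its first jump. On the right, bound $\ind_C$ by $1$ after that jump. Multiplying by $S(x)$ gives
\[
(VS)(x+1)+\int_x^{x+1}\phi(V)\,S\le(VS)(x)+b\int_x^{x+1}\ind_CS+b\{S(x)-S(x+1)\}.
\]
Summing over $x,x+1,x+2,\dots$, we obtain
\[
\int_x^\infty\phi(V)\,S\le\{V(x)+b\}S(x)+b\int_x^\infty\ind_CS .
\]
Let $\xi$ and $\nu$ be the measures associated with the petite set $C$. Choose $n\ge0$ and $\eta>0$ with $\nu([-1,n])\ge2\eta$, and then $t_1$ with $\xi((t_1,\infty))\le\eta$. From a point $y>n$, the process cannot reach $[-1,n]$ before it jumps. So for $y\in C$ with $y>n$ we have $\pr_y(J\le t_1)\ge\eta$, that is, $\eta S(y)\le S(y)-S(y+t_1)$. Integrating gives $\eta\int_x^\infty\ind_CS\le t_1S(x)$ for $x>n$. Consequently, with $B=b(1+t_1/\eta)$,
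\[
w_0(x):=\int_x^\infty\phi(V)\,S\le\{V(x)+B\}\,S(x),\qquad x>n .
\]
Take $A$ as in Lemma~\ref{le:flow}(iii) and put $w=Aw_0$. Almost everywhere on $(n,\infty)$,
\[
-w'=A\phi(V)\,S\ge S\,\phi(1+A(V+B))\ge S\,\phi(1+w/S).
\]

(ii) With $C=\{-1\}$, the time $\zeta$ has under $\pr_x$ the law of
\begin{equation}\label{eq:geom}
J_0+E_0+\sum_{i=1}^G(J_i+E_i).
\end{equation}
All these variables are independent. The $E_i$ are exponential with rate $1+\kappa$, the $J_i$ for $i\ge1$ have tail $S$, and $\pr(G=n)\le(1+\kappa)^{-n}$. The first term satisfies $\pr(J_0>t)\le S(t)/S(x\vee0)$, and it vanishes if $x=-1$.

We have $\esp R(J_1)=1+\int r_\ast S<\infty$, and likewise $\esp R(J_0)<\infty$. By Lemma~\ref{le:flow}(iv), $\esp R(E_i)\le2$ for large $\kappa$, and then
\[
\esp_xR(\zeta)\le2K_0\,\esp R(J_0)\sum_{n\ge0}\Big(\frac{2K_0^2\,\esp R(J_1)}{1+\kappa}\Big)^n .
\]
This is finite for all $x$ once $\kappa$ is large.

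(iii) For $t\ge1$ we have $S(t-1)S(1)\le K_1S(t)$, so $S$ decays at most exponentially. Hence $\pr(E_i>t)\le N_0S(t)$ for a constant $N_0\ge1$ and all large $\kappa$. If two independent nonnegative variables have tails at most $N_1S$ and $N_2S$, with $N_1,N_2\ge1$, then conditioning on each in turn shows that their sum has tail at most $K_1N_1N_2S$. Applied to (\ref{eq:geom}), this gives
\[
\pr_x(\zeta>t)\le\frac{K_1N_0\,S(t)}{S(x\vee0)}\sum_{n\ge0}\Big(\frac{K_1^2N_0}{1+\kappa}\Big)^n ,
\]
and the series converges for large $\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:conv}}

\emph{$\mathbf D(\phi)$ implies $\mathbf M(\phi)$.} Let $I(t)=\int_0^tr_\ast(s)\,Q^s\ind(x)\,ds$. Lemma~\ref{le:chain} with $g(s,v)=\Phi_s(v)-R(s)$, together with Lemma~\ref{le:flow}(i), gives
\[
I(t)\le V(x)-1+\frac b{\phi(1)}\int_0^tr_\ast(s)\,Q^s\ind_C(x)\,ds .
\]
We have $\kappa Q^s\ind_C=-\partial_sQ^s\ind$ and $r_\ast'\le\phi'(1)r_\ast$. After an integration by parts, the last integral is at most $\{\phi(1)+\phi'(1)I(t)\}/\kappa$. For $\kappa\ge b\max\{1,2\phi'(1)/\phi(1)\}$ we conclude that $I(t)\le2V(x)$. Thus $\esp_xR(\zeta)\le1+2V(x)$.

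\medskip
\emph{Sufficiency of (\ref{eq:L}).} Take $u(t)=\phi^{-1}(Lr_\ast(t))$, so that $\alpha_u\le Lr_\ast$. For large $t$, Lemma~\ref{le:flow}(ii) gives $\lambda_u\le\phi(u)/u=Lr_\ast/u$. The substitution $v=R(t)$ shows that
\begin{equation}\label{eq:subst}
\int_0^\infty\frac{r_\ast(t)}{u(t)}\,dt=\int_1^\infty\frac{dv}{\phi^{-1}(L\phi(v))} .
\end{equation}
So $M_u$ is bounded, and $r_u$ is at most a constant times $r_\ast$. Under $\mathbf M(\phi)$, Lemma~\ref{le:build} applies and gives $\mathbf D(\phi)$ with the same set $C$.

\medskip
\emph{Necessity of (\ref{eq:L}).} Suppose that the integral in (\ref{eq:L}) diverges for every $L$. By Lemma~\ref{le:age}, it is enough to construct a tail function with $\int r_\ast S<\infty$ for which $\mathbf T(S,\phi)$ fails.

Start from $S(0)=1$. At stage $k\ge1$, suppose that $S$ has been defined on $[0,s]$. Put $\eta=\min\{S(s),2^{-k}\}$ and $u=\phi^{-1}(4^kr_\ast)$, and make the following choices in order.
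\begin{enumerate}[(a)]
\item Choose $t_1>s$ with $R(t_1)-R(s)\le2^{-k}$.
\item Set $S=\eta/u$ on $[t_1,t_2]$, where $t_2$ is such that $\int_{t_1}^{t_2}r_\ast S=2^{-k}$. This is possible because (\ref{eq:subst}) diverges for $L=4^k$.
\item Choose $t_3>t_2$ with $R(t_3)-R(t_2)\le2^{-k}$.
\item Choose $z\ge u(t_2)$ with $\Phi_{t_3+1}(1+z)\le2z$, using Lemma~\ref{le:flow}(i). Set $S=\eta/z$ on $[t_3,t_4]$, where $t_4=t_3+1+H(1+z)$.
\end{enumerate}
Interpolate linearly on $[s,t_1]$ and $[t_2,t_3]$, and begin the next stage at $t_4$. Each stage has length at least $1$, so this defines a tail function. We have
\[
\int_{t_3}^{t_4}r_\ast S\le\frac\eta z\,R(t_4)=\frac\eta z\,\Phi_{t_3+1}(1+z)\le2\eta .
\]
Stage $k$ therefore contributes at most $5\cdot2^{-k}$ to $\int r_\ast S$, and this integral is finite.

Suppose now that $w\ge0$ solves (\ref{eq:T}) on $[t_0,\infty)$. Then $w$ is decreasing. Pick a stage $k$ that begins after $t_0$ and satisfies $2^k>w(t_0)$. If $w(t_2)\ge\eta$, then $w/S\ge u$ on $[t_1,t_2]$. This gives $-w'\ge4^kr_\ast S$ there, and so $w(t_1)\ge2^k$, which is impossible. Hence $w(t_3)<\eta$.

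On $[t_3,t_4]$ the function $S$ is constant, so $y=1+w/S$ satisfies $y'\le-\phi(y)$ and $y(t_3)\le1+z$. It follows that
\[
H(y(t_4))\le H(1+z)-(t_4-t_3)=-1 .
\]
This contradicts $y\ge1$, so $\mathbf T(S,\phi)$ fails. \qed

\end{document}
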